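\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hD}{\mathbf{h}^D}
\newcommand{\hN}{\hat{\mathbf{h}}^D}

\title{Sharp dynamic Cheeger inequalities and the \\ spectrum of the dynamic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic Cheeger inequality $\hD\le 2\sqrt{\mu_2}$ controls the boundary size of the most coherent set of a finite-time dynamical system; here $0=\mu_1<\mu_2\le\cdots$ are the magnitudes of the eigenvalues of the dynamic Laplacian.
We find the best possible bound for $\hD$ in terms of the pair $(\mu_2,\mu_k)$, and in terms of the pair $(\mu_{k-1},\mu_k)$, for every $k\ge3$.
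The bounds are explicit, and imply $\hD\le (k-2)\pi\mu_2/\sqrt{\mu_k}$ and $\hD\le\pi\mu_{k-1}/\sqrt{\mu_k}$.
For an arbitrary pair $j<k$ we prove $\hD\le C(k/j)\mu_j/\sqrt{\mu_k}$, which has the optimal order in both indices.
In the static case this determines the best constant in the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan on weighted manifolds.

Optimality is shown by constructing incompressible flows on any prescribed compact manifold of dimension at least two.
The same flows show that there is no dynamic Buser inequality with a constant independent of the dynamics.
\end{abstract}

\section{Introduction}

A finite-time coherent set is a region of phase space whose boundary stays small while the region is carried along by the dynamics.
Weak diffusion moves little mass across such a boundary, so these sets are the main obstacles to mixing in a time-dependent flow.
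Froyland \cite{F15} turned the search for them into an isoperimetric problem.
One minimises the time-averaged area of an evolving hypersurface, divided by the smaller of the two volumes that it separates, and the infimum is the dynamic Cheeger constant $\hD$.
He also introduced the dynamic Laplacian, with eigenvalues $\lambda_k=-\mu_k$, and proved
\begin{equation}\label{eq:F15}
\hD\le 2\sqrt{\mu_2}.
\end{equation}
This extension of Cheeger's inequality \cite{cheeger} justifies extracting coherent sets from level sets of the second eigenfunction.

Inequality (\ref{eq:F15}) was extended to weighted manifolds and compressible dynamics in \cite{FK}.
The dynamic Laplacian is the weighted Laplacian of an averaged metric, the geometry of mixing \cite{KK}, whose static Cheeger constant is at least $\hD$ \cite{KS}.
Bounds for several disjoint coherent sets appear in \cite{FR}; for the corresponding problem on graphs see \cite{LOT,Li}.

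In computations one always has several eigenvalues at hand, and it is natural to ask what they add to (\ref{eq:F15}).
For graphs, Kwok et al.\ \cite{KLLOT} bounded the Cheeger constant by $Ck\mu_2/\sqrt{\mu_k}$.
Their multiway estimates also give the bound $C(k/j)(\log j)^2\mu_j/\sqrt{\mu_k}$.
Liu \cite{Liu} proved the first of these on closed weighted manifolds.
Applied to the geometry of mixing, his result reads
\begin{equation}\label{eq:Liu}
\hD\le 8\sqrt2\,(k-1)\frac{\mu_2}{\sqrt{\mu_k}}.
\end{equation}
This improves on (\ref{eq:F15}) only when $\mu_k>32(k-1)^2\mu_2$.

Our main contribution is the exact inequality behind (\ref{eq:F15}) and (\ref{eq:Liu}).
Inequality (\ref{eq:F15}) says that one can define angles $\theta_k$ by $\sin\theta_k=\hD/(2\sqrt{\mu_k})$.
We prove that
$$\theta_j\tan\theta_j\le\Big(\theta_k+(k-j)\frac\pi2\Big)\tan\theta_k\qquad\mbox{for $j=2$ and for $j=k-1$}$$
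(Section \ref{sect:sharp}).
This sharpens (\ref{eq:F15}) as soon as $\mu_k>\mu_2$, and for $k\ge3$ it replaces $8\sqrt2(k-1)$ in (\ref{eq:Liu}) by $(k-2)\pi$.
For all other pairs $j<k$ we prove the bound $C(k/j)\mu_j/\sqrt{\mu_k}$, with no logarithmic factor (Section \ref{sect:pairs}).
No assumption is made on curvature, dimension or the dynamics, and to our knowledge the results are new for static manifolds as well.

In Section \ref{sect:opt} we show that every pair of angles allowed by the displayed inequality is approached by incompressible flows, on any given manifold.
The factor $k/j$ is also optimal, up to the absolute constant $C$; we do not determine the best constant for $2<j<k-1$.
The longer proofs are in the appendices.

\section{Background}

Let $M$ be a compact, connected $C^\infty$ manifold of dimension $d\ge2$, whose boundary is smooth or empty.
Let $m$ be a probability measure on $M$ with smooth positive density, let $g_t$, $t\in[0,\tau]$, be a smooth family of Riemannian metrics, and let $\nu$ be a probability measure on $[0,\tau]$.

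For volume-preserving maps $T^{(t)}$, the measure $m$ is normalised volume and $g_t$ is the pullback under $T^{(t)}$ of the metric on $T^{(t)}(M)$.
A single map corresponds to $\nu=(\delta_0+\delta_\tau)/2$, and continuous time to uniform $\nu$.
Only the metrics at times in the support of $\nu$ matter.
A general $m$ covers the weighted setting of \cite{FK}, and a point mass $\nu$ gives a static weighted manifold.

A \emph{cut} $A$ is one of two nonempty open sets, not necessarily connected, into which a compact smooth hypersurface $\Gamma$ divides $M$.
Let $P(A)$ be the $\nu$-average of the $g_t$-area of $\Gamma$, weighted by $dm/d\mathrm{vol}_{g_t}$.
In the volume-preserving case this is the mean area of $T^{(t)}\Gamma$ divided by the volume of $M$.

\begin{definition}
The dynamic Cheeger constant \cite{F15} and its normalised version are
$$\hD=\inf_A\frac{P(A)}{\min\{m(A),1-m(A)\}},\qquad \hN=\inf_A\frac{P(A)}{m(A)(1-m(A))}.$$
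For a smooth nonconstant $f$, we write $\hN(f)$ for the second infimum restricted to the cuts $\{f<c\}$, where $c$ is a regular value of both $f$ and $f|_{\partial M}$.
\end{definition}

The second normalisation is that of \cite{LS}.
One has $\hD\le\hN\le2\hD$ and $\hN\le\hN(f)$, so an upper bound for $\hN$ is stronger than the same bound for $\hD$.

The dynamic Laplacian $\hat\triangle$, with its natural boundary condition, is the nonpositive operator on $L^2(m)$ associated with the form
$$\E(f)=\int_M|df|^2\,dm,\qquad |df|^2:=\int|df|_{g_t}^2\,d\nu(t),\qquad f\in W^{1,2}(M).$$
The eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\cdots\to\infty$ of $-\hat\triangle$ are the min-max values of $\E(f)/\|f\|_2^2$.
There is a corresponding orthonormal basis of smooth eigenfunctions $u_1\equiv1,u_2,\ldots$; see \cite{F15,FK}.

\section{Dynamic Cheeger inequalities with two eigenvalues}

\subsection{A sharp dynamic Cheeger inequality}\label{sect:sharp}

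For $a>1/4$ and $n\ge1$ put
\begin{equation}\label{eq:Ln}
\omega(a)=\sqrt{a-\tfrac14},\qquad \theta(a)=\arcsin\frac1{2\sqrt a},\qquad L_n(a)=\frac{2\theta(a)+(n-1)\pi}{\omega(a)}.
\end{equation}
Note that $\omega\tan\theta=1/2$.
Each $L_n$ is a decreasing bijection from $(1/4,\infty)$ to $(0,\infty)$, so
$$\Phi_n:=L_n^{-1}\circ L_1$$
is an increasing homeomorphism of $(1/4,\infty)$.
We extend it continuously by $\Phi_n(1/4)=1/4$.
For $a>1/4$ one has $a=\Phi_1(a)<\Phi_2(a)<\cdots\to\infty$.
These numbers form the spectrum of a one-dimensional square well problem, which is the extremal model.

\begin{theorem}\label{thm:sharp}
Let $0<h\le\hN$; for example, $h=\hD$.
Then $h<2\sqrt{\mu_2}$.
Define $\theta_k\in(0,\pi/2)$ by $\sin\theta_k=h/(2\sqrt{\mu_k})$.
If $k\ge3$, and $j=2$ or $j=k-1$, then
\begin{equation}\label{eq:main}
\theta_j\tan\theta_j\le\Big(\theta_k+(k-j)\frac\pi2\Big)\tan\theta_k,
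\qquad\mbox{equivalently}\qquad
\frac{\mu_k}{h^2}\le\Phi_{k-j+1}\Big(\frac{\mu_j}{h^2}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:simple}
h\le(k-2)\pi\frac{\mu_2}{\sqrt{\mu_k}}\qquad\mbox{and}\qquad h\le\pi\frac{\mu_{k-1}}{\sqrt{\mu_k}}.
\end{equation}
The statements with $j=2$ hold for all $0<h\le\hN(u_2)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

The last sentence says that the bound for $j=2$ is met by scanning the level sets of $u_2$.
As $h\uparrow2\sqrt{\mu_2}$, the quantity $\theta_2\tan\theta_2$ diverges, while $\theta_k$ stays away from $\pi/2$ if $\mu_k>\mu_2$.
Thus any such eigenvalue lowers the constant $2$ in (\ref{eq:F15}), by an amount that depends only on $k$ and $\mu_k/\mu_2$.

The proof restricts $\E$ to functions of a single function $f$, as in Maz'ya's level set method \cite{mazya}.
The resulting one-dimensional problem is compared with the square well by a modified Pr\"ufer transformation, a device used for eigenvalue ratios by Ashbaugh and Benguria \cite{AB}.
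For $j=2$ one takes $f=u_2$.
For $j=k-1$ we let $f$ range over the unit sphere of the span of $u_2,\ldots,u_j$ and use a degree argument.

\subsection{Arbitrary pairs of eigenvalues}\label{sect:pairs}

\begin{theorem}\label{thm:pairs}
There is an absolute constant $C$ such that
$$\hD\le\hN\le C\,\frac kj\,\frac{\mu_j}{\sqrt{\mu_k}}\qquad\mbox{for all }2\le j\le k.$$
\end{theorem}
\begin{proof}
See Appendix \ref{app:pairs}.
\end{proof}

As in \cite{KLLOT}, we apply a one-function estimate to many disjointly supported functions, built from the spectral embedding in the manner of \cite{LOT}.
That construction normally costs a power of $\log j$.
We avoid the loss by moving to an index beyond which the eigenvalues grow at least linearly.
At such an index a fixed fraction of the embedding is already clustered.

\subsection{Example: linear shear on a cylinder}

Consider $T(x,y)=(x+y,y)$ on $(\R/4\mathbb Z)\times[0,1]$, an example from \cite{F15}.
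In the coordinates $(x',y)=(x+y/2,y)$ one has $\hat\triangle=\frac54\partial_{x'}^2+\partial_y^2$, so $\mu_2=\mu_3=5\pi^2/16$ and $\mu_4=\pi^2$.
Inequality (\ref{eq:F15}) gives $\hD\le3.52$.
With $j=3$ and $k=4$, inequality (\ref{eq:simple}) gives $\hN\le3.09$, and solving (\ref{eq:main}) numerically gives $\hN\le2.6$.
For comparison, the zero set of $u_2$ has normalised ratio $\sqrt5\approx2.24$.

\section{Optimality}\label{sect:opt}

Now fix a Riemannian metric $g$ on $M$ and let $m$ be normalised volume.
By a \emph{flow} we mean a family $T^{(t)}:M\to M$, $t\in[0,\tau]$, generated by a smooth, time-dependent, divergence-free vector field with compact support in the interior of $M$.
We put $g_t=(T^{(t)})^*g$.
Although these metrics are all isometric, the dynamics can reproduce any finite union of the model spectra.

\begin{theorem}\label{thm:real}
Suppose that $\nu$ is not a point mass.
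Let $b_1,\ldots,b_q>1/4$, and let $\alpha_2\le\alpha_3\le\cdots$ list the numbers $\Phi_n(b_i)$, $n\ge1$, $1\le i\le q$, with multiplicity.
There is a sequence of flows on $(M,g)$ along which
$$\hN/\hD\to1\qquad\mbox{and}\qquad\mu_k/(\hD)^2\to\alpha_k\quad\mbox{for every }k\ge2.$$
\end{theorem}
\begin{proof}
See Appendix \ref{app:real}.
\end{proof}

\begin{corollary}\label{cor:opt}
Fix $(M,g)$ and a measure $\nu$ that is not a point mass, and let the flow vary.
\begin{enumerate}
\item If $k\ge3$, and $j=2$ or $j=k-1$, the closure of the set of pairs $(\mu_j,\mu_k)/(\hD)^2$ is exactly
$$\{(a,b):\ 1/4\le a\le b\le\Phi_{k-j+1}(a)\}.$$
The same is true with $\hN$ in place of $\hD$.
\item For all $2\le j<k$,
$$\sup\ \hD\frac{\sqrt{\mu_k}}{\mu_j}\ \ge\ \pi\Big\lfloor\frac{k-2}{j-1}\Big\rfloor\ \ge\ \frac kj.$$
Hence both constants in (\ref{eq:simple}) are optimal, and Theorem \ref{thm:pairs} is optimal up to the value of $C$.
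\item The values of $\mu_2/(\hD)^2$ are dense in $[1/4,\infty)$.
Hence the constant $2$ in (\ref{eq:F15}) is optimal on $(M,g)$.
Moreover, no inequality $\mu_2\le C(\hD+(\hD)^2)$ of Buser's type \cite{buser} holds with $C$ independent of the flow.
\end{enumerate}
\end{corollary}

\begin{proof}
1. One inclusion is Theorem \ref{thm:sharp}.
For the other we may assume $a>1/4$.
Apply Theorem \ref{thm:real} to $j-1$ copies of $a$ and $k$ copies of $b$.
Then $\alpha_j=a$.
At most $(j-1)(k-j)=k-2$ terms of the list are less than $b$, and at least $k$ terms are at most $b$, so $\alpha_k=b$.

2. Take $j-1$ copies of $a$.
Then $\alpha_j=a$ and $\alpha_k=\Phi_n(a)$, where $n-1=\lfloor(k-2)/(j-1)\rfloor$.
Let $a\to\infty$ and use Lemma \ref{lem:elem}.
The second inequality holds because $\lfloor x\rfloor\ge x/2$ for $x\ge1$, and $(k-2)/(j-1)\ge2k/(3j)$.

3. Take $q=1$.
For the last claim, note that $\hD$ is at least the static Cheeger constant of $(M,g)$, which is positive.
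\end{proof}

The geometry of mixing is a static weighted manifold with the same spectrum and with Cheeger constant at least $\hD$.
The constants in (\ref{eq:simple}) are therefore optimal for static weighted manifolds too.

\section{Conclusion}

We have determined, up to closure and scaling, all possible values of the triples $(\hD,\mu_2,\mu_k)$ and $(\hD,\mu_{k-1},\mu_k)$.
The answer is the same on every manifold and for every way of sampling at least two times.
For the remaining pairs of eigenvalues we have found the optimal order of the bound, but not the optimal constant.
Both constants in (\ref{eq:simple}) equal $\pi(k-2)/(j-1)$, and it would be interesting to know whether this constant is admissible for all $2\le j<k$.

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\subsection{A one-dimensional comparison}

Let $\beta\ge0$ be a bounded, measurable, compactly supported function on $\R$ that is not almost everywhere zero.
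Let $G_\beta$ be the Hilbert--Schmidt operator on $L^2(\R)$ with kernel
$$\sqrt{\beta(s)}\,e^{-|s-\tilde s|/2}\sqrt{\beta(\tilde s)}.$$
Since $e^{-|s|/2}$ is the Green's function of $-d^2/ds^2+1/4$, this operator is nonnegative and has infinite rank.
Write its positive eigenvalues in decreasing order as $1/a_n(\beta)$, $n\ge1$.
The formula
\begin{equation}\label{eq:conv}
\psi=e^{-|\cdot|/2}*(\sqrt\beta\,\xi)
\end{equation}
identifies the eigenfunctions $\xi$ for the eigenvalue $1/a$ with the solutions $\psi\in W^{1,2}(\R)$ of
\begin{equation}\label{eq:ode}
-\psi''+\tfrac14\psi=a\beta\psi.
\end{equation}
The $a_n(\beta)$ are the min-max values of $\int(\psi'^2+\psi^2/4)\big/\int\beta\psi^2$.
In particular $a_1(\beta)>1/4$ if $\beta\le1$.

We recall the usual Sturm properties.
Each solution is a multiple of $e^{s/2}$ to the left of the support of $\beta$, so the eigenvalues are simple.
The kernel is positive on $\{\beta>0\}^2$, so we may take $\xi_1\ge0$ and $\psi_1>0$.
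The function $\psi_2$ changes sign, by orthogonality.
It has only one zero, since two zeros would split it into three test functions giving $a_3\le a_2$.

\begin{lemma}\label{lem:1d}
(i) $a_n(\mathbf 1_{[0,L]})=L_n^{-1}(L)$.
(ii) If $\beta$ is continuous and $0\le\beta\le1$, then $a_n(\beta)\le\Phi_n(a_1(\beta))$ for all $n$.
\end{lemma}

\begin{proof}
For $a>1/4$ let $z_a(\sigma)=\cos(\omega\sigma-\theta)/\cos\theta$, where $\omega=\omega(a)$ and $\theta=\theta(a)$.
Then $z_a''=-\omega^2z_a$, $z_a(0)=1$, $z_a'(0)=1/2$, and $z_a'^2+\omega^2z_a^2=a$.
Moreover,
\begin{equation}\label{eq:bc}
z_a'(\sigma)=-\tfrac12z_a(\sigma)\iff\omega\sigma-2\theta\in\pi\mathbb Z.
\end{equation}
For $\beta=\mathbf 1_{[0,L]}$, the solution of (\ref{eq:ode}) that equals $e^{s/2}$ for $s\le0$ coincides with $z_a$ on $[0,L]$.
It decays at $+\infty$ exactly when (\ref{eq:bc}) holds at $\sigma=L$.
As $\omega L-2\theta>-\pi$, this proves (i).

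For (ii), let $\beta$ be supported in $[s_-,s_+]$.
For any $a>1/4$, let $\psi$ solve (\ref{eq:ode}) with $\psi=e^{s/2}$ for $s\le s_-$.
The curve $(z_a,z_a')$ winds monotonically around an ellipse centred at the origin.
So there is a unique $C^1$ function $\sigma_a(s)$ with $\sigma_a(s_-)=0$ such that $(\psi,\psi')$ is a positive multiple of $(z_a(\sigma_a),z_a'(\sigma_a))$.
Differentiating $\psi'z_a(\sigma_a)-\psi z_a'(\sigma_a)=0$ gives $a\sigma_a'=z_a'^2+(a\beta-\frac14)z_a^2$, that is,
\begin{equation}\label{eq:prufer}
\sigma_a'=1-(1-\beta)\,z_a(\sigma_a)^2.
\end{equation}
By (\ref{eq:bc}), $a$ is one of the $a_n(\beta)$ exactly when the continuous function
$$\Theta(a)=\omega(a)\sigma_a(s_+)-2\theta(a)$$
takes a value in $\pi\mathbb Z$.

Now let $a=a_1(\beta)$ and $L=L_1(a)$.
By (\ref{eq:conv}), $\psi>0$ and $|\psi'|\le\psi/2$.
The first fact keeps $\omega\sigma_a-\theta$ in $(-\pi/2,\pi/2)$, and the second then gives $|\omega\sigma_a-\theta|\le\theta$.
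Therefore
$$0\le\sigma_a\le L,\qquad\sigma_a(s_+)=L,\qquad\Theta(a)=0.$$

Let $n\ge2$ and $b=\Phi_n(a)$, so that $b>a$ and $L=L_n(b)$.
We claim that
\begin{equation}\label{eq:dom}
|z_b|\le z_a\quad\mbox{on }[0,L].
\end{equation}
Both sides are symmetric about $L/2$, so it suffices to consider $[0,L/2]$, where $z_a$ is positive and increasing.
The function $z_b$ first reaches its maximum modulus at $\sigma_*=\theta(b)/\omega(b)<L/2$.
On $[0,\sigma_*]$ both functions are positive and $(z_b'z_a-z_a'z_b)'=(a-b)z_az_b<0$, so $z_b/z_a$ decreases from $1$.
On $[\sigma_*,L/2]$ we then have $|z_b|\le z_b(\sigma_*)\le z_a(\sigma_*)\le z_a$.
This proves (\ref{eq:dom}).

Since $\beta\le1$, (\ref{eq:prufer}) and (\ref{eq:dom}) give $\sigma_a'\le1-(1-\beta)z_b(\sigma_a)^2$.
Thus $\sigma_a$ is a subsolution of the equation for $\sigma_b$, with the same initial value.
Hence $\sigma_b(s_+)\ge L$, and $\Theta(b)\ge\omega(b)L-2\theta(b)=(n-1)\pi$.
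So $\Theta$ takes each of the values $0,\pi,\ldots,(n-1)\pi$ on $[a,b]$, and $a_n(\beta)\le b$.
\end{proof}

\begin{lemma}\label{lem:elem}
For $n\ge2$ and $a>1/4$ one has $\sqrt{\Phi_n(a)}\le(n-1)\pi a$.
The ratio of the two sides tends to $1$ as $a\to\infty$.
\end{lemma}

\begin{proof}
The limit follows from $L_1(a)\sim1/a$ and $L_n(b)\sim(n-1)\pi/\sqrt b$.
Put $x=\theta(a)$, $y=\theta(\Phi_n(a))$, $\gamma=(n-1)\pi/2$ and $t=\sin^2x$.
Then $x\tan x=(y+\gamma)\tan y$, and we must show $t\le\gamma\sin y$.

Suppose instead that $\gamma\sin y<t$, so that $\sin y<2t/\pi$.
Since $\sin(\pi t/4)\ge t/\sqrt2>2t/\pi$, we get $y/\gamma<t/2$.
The convex function $u\mapsto(1-4u/\pi^2)^{-1/2}$ is less than $4/3$ at $u=1$, so $1/\cos y<1+t^2/3$.
Hence
$$x\tan x<t\Big(1+\frac t2\Big)\Big(1+\frac{t^2}3\Big)\le t+\frac{t^2}2+\frac{t^3}2.$$
But $x\tan x=\sqrt{t/(1-t)}\arcsin\sqrt t=t+\frac23t^2+\frac8{15}t^3+\cdots$ has positive coefficients, a contradiction.
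\end{proof}

\subsection{Functions of a single function}\label{app:red}

Let $f$ be smooth and nonconstant.
Let $r_f(c)$ be the smaller of $\min_M(|f-c|+|df|_{g_0})$ and $\min_{\partial M}(|f-c|+|d(f|_{\partial M})|_{g_0})$, omitting the latter if $\partial M=\emptyset$.
It vanishes at the endpoints of the interval $f(M)$.
The set $R_f=\{c\in f(M):r_f(c)>0\}$ of regular values is open, and has full measure in $f(M)$ by Sard's theorem.
For $c\in R_f$ put
$$V(c)=m(f<c),\qquad Q=V(1-V),\qquad p(c)=P(\{f<c\}),\qquad e(c)=\frac d{dc}\int_{\{f<c\}}|df|^2\,dm.$$
On $R_f$ the functions $V$ and $e$ are smooth, and $V'$ and $e$ are positive.
The co-area formula for each $g_t$ gives $p(c)=\frac d{dc}\int_{\{f<c\}}\int|df|_{g_t}\,d\nu\,dm$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
p^2\le eV'.
\end{equation}

For $\epsilon>0$ let $\zeta=\min\{1,(r_f/\epsilon-1)_+\}$ and $w=\zeta/\sqrt e$ on $R_f$, and let both vanish elsewhere.
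These functions are continuous with compact support in $R_f$, and $\zeta\uparrow\mathbf 1_{R_f}$ as $\epsilon\downarrow0$.
Define $S=S_{f,\epsilon}:L^2(\R)\to L^2(m)$ by
$$S\xi=\chi(f)-\int_M\chi(f)\,dm,\qquad\mbox{where }\chi'=w\xi.$$
Then $S\xi\in W^{1,2}(M)$ and
\begin{equation}\label{eq:energy}
\E(S\xi)=\int\chi'^2e\,dc=\int\zeta^2\xi^2\,dc\le\|\xi\|_2^2.
\end{equation}

Up to a constant, $\chi(f)=\int\chi'(c)\mathbf 1_{\{f>c\}}\,dc$.
For regular values $c\le\tilde c$, the covariance of $\mathbf 1_{\{f>c\}}$ and $\mathbf 1_{\{f>\tilde c\}}$ is
\begin{equation}\label{eq:cov}
V(c)(1-V(\tilde c))=\sqrt{Q(c)Q(\tilde c)}\;e^{-|s(c)-s(\tilde c)|/2},\qquad s:=\log\frac V{1-V}.
\end{equation}
So the kernel of $S^*S$ is (\ref{eq:cov}) multiplied by $w(c)w(\tilde c)$.
The map $s$ is a diffeomorphism from $R_f$ onto an open set, with $s'=V'/Q$.
For any $h>0$, the unitary change of variables $\xi\mapsto(\xi/\sqrt{s'})\circ s^{-1}$ therefore turns $S^*S$, apart from null spaces, into
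\begin{equation}\label{eq:beta}
h^{-2}G_\beta,\qquad\mbox{where }\beta(s(c))=\frac{h^2\zeta^2Q^2}{eV'}(c)\mbox{ and $\beta=0$ off $s(R_f)$}.
\end{equation}
Let $\xi_1,\xi_2,\ldots$ be unit eigenfunctions of $S^*S$ for its positive eigenvalues, in decreasing order.

\begin{lemma}\label{lem:one}
Let $0<h\le\hN(f)$ and $\Lambda>\E(f)/\Var f$.
Then $\Lambda>h^2/4$, and $\|S_{f,\epsilon}\|^2>1/\Lambda$ for all small $\epsilon$.
Whenever this norm bound holds, every nonzero $\xi$ in the span of $\xi_1,\ldots,\xi_n$ satisfies $S\xi\ne0$ and
$$\E(S\xi)\le h^2\Phi_n(\Lambda/h^2)\,\|S\xi\|_2^2.$$
\end{lemma}

\begin{proof}
For $\xi=\sqrt e\,\mathbf 1_{R_f}$ we have $\|\xi\|_2^2=\E(f)$ and $\chi'=\zeta$.
So $\|S\xi\|_2^2\to\Var f$ as $\epsilon\to0$, which gives the norm bound.

By hypothesis $hQ\le p$, so (\ref{eq:cs}) shows that the continuous function $\beta$ in (\ref{eq:beta}) is at most $1$.
The norm bound says that $a_1(\beta)<\Lambda/h^2$.
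Hence $\Lambda>h^2/4$, and $a_n(\beta)\le\Phi_n(\Lambda/h^2)$ by Lemma \ref{lem:1d}.
On the span of $\xi_1,\ldots,\xi_n$ we have $\|\xi\|_2^2\le h^2a_n(\beta)\|S\xi\|_2^2$, and (\ref{eq:energy}) finishes the proof.
\end{proof}

\subsection{The cases $j=2$ and $j=k-1$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $1/\omega=2\tan\theta$, both forms of (\ref{eq:main}) say that $L_1(\mu_j/h^2)\le L_{k-j+1}(\mu_k/h^2)$.
They imply (\ref{eq:simple}) by Lemma \ref{lem:elem}.

(a) Let $j=2$ and $0<h\le\hN(u_2)$.
Apply Lemma \ref{lem:one} with $f=u_2$ and $\Lambda>\mu_2$.
The functions $S\xi_i$ have mean zero, so $1,S\xi_1,\ldots,S\xi_{k-1}$ span a $k$-dimensional space.
The min-max principle gives $\mu_k\le h^2\Phi_{k-1}(\Lambda/h^2)$.
Letting $\Lambda\downarrow\mu_2$, we obtain $\mu_2\ge h^2/4$ and the second form of (\ref{eq:main}).
Equality $\mu_2=h^2/4$ would force $\mu_k\le h^2/4$ for all $k$, which is impossible.

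(b) Let $j=k-1\ge3$ and $0<h\le\hN$, and suppose that (\ref{eq:main}) fails.
Choose $\Lambda>\mu_j$ with
\begin{equation}\label{eq:contra}
h^2\Phi_2(\Lambda/h^2)<\mu_{j+1}.
\end{equation}
Let $E$ be the span of $u_2,\ldots,u_j$, let $\Pi_E$ be the orthogonal projection onto $E$, and let $\mathbb S$ be the unit sphere of $E$.

We first check continuity in $f\in\mathbb S$.
For fixed $\epsilon$, the cutoff $\zeta$ is jointly continuous in $(f,c)$.
By the implicit function theorem, so are $V$ and $e$ on the compact set $\{(f,c):c\in f(M),\ r_f(c)\ge\epsilon\}$.
Hence $w$, $Vw$ and the operator $S_{f,\epsilon}$ depend continuously on $f$, in the uniform and operator norms respectively.

The kernel of $S^*S$ is nonnegative and increases as $\epsilon\downarrow0$.
So the open sets $\{f\in\mathbb S:\|S_{f,\epsilon}\|^2>1/\Lambda\}$ increase, and they cover $\mathbb S$ by Lemma \ref{lem:one}.
By compactness we can fix one $\epsilon$ for which the norm bound holds on all of $\mathbb S$.

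Next we fix signs.
For $i=1,2$ put
$$I_i^+=\int Vw\,\xi_i\,dc,\qquad I_i^-=\int(1-V)w\,\xi_i\,dc.$$
By (\ref{eq:conv}) and (\ref{eq:beta}), the solution $\psi_i$ corresponding to $\xi_i$ equals $hI_i^+e^{-s/2}$ near $+\infty$ and $hI_i^-e^{s/2}$ near $-\infty$.
The Sturm properties give $I_1^+I_1^->0$ and $I_2^+I_2^-<0$.
Choose $\xi_i=\xi_i^f$ so that $I_i^+>0$.
Since the eigenvalues are simple, $\xi_i^f$ depends continuously on $f$.

Replacing $f$ by $-f$ reflects the $c$-axis and exchanges $V$ with $1-V$.
Hence $\xi_1^{-f}(c)=\xi_1^f(-c)$ and $\xi_2^{-f}(c)=-\xi_2^f(-c)$.
Also $S_{-f,\epsilon}[\xi(-\,\cdot)]=-S_{f,\epsilon}\xi$.
So the continuous maps $Y_i:\mathbb S\to E$ given by $Y_i(f)=\Pi_ES_{f,\epsilon}\xi_i^f$ satisfy
$$Y_1(-f)=-Y_1(f),\qquad Y_2(-f)=Y_2(f).$$

By Lemma \ref{lem:one} and (\ref{eq:contra}), every nontrivial combination of $S\xi_1^f$ and $S\xi_2^f$ is a nonzero function of mean zero with Rayleigh quotient below $\mu_{j+1}$.
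Such a function is not orthogonal to $E$.
Thus $Y_1(f)$ and $Y_2(f)$ are linearly independent for every $f$, and the maps $Y_1/\|Y_1\|_2$ and $Y_2/\|Y_2\|_2$ from $\mathbb S$ to itself are homotopic.
The first is odd, so it has odd degree by Borsuk's theorem \cite[Proposition 2B.6]{hatcher}.
The second is even, so it factors through the double cover of projective space and has even degree.
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:pairs}}\label{app:pairs}

Below, $C$ denotes absolute constants, and $h=\hN$, which we may assume is positive.
Put $r=\pi/12$ and fix an integer $l\ge1$ with $(\cos r)^{2l-2}\le1/(16l)$.

(a) \emph{Reductions.}
It suffices to treat the index $j$ that minimises $\mu_i/i$ over $2\le i\le k$.
If $\mu_k\le2l\mu_j$, then $h\le2\sqrt{\mu_j}\le2\sqrt{2l}\,\mu_j/\sqrt{\mu_k}$ and we are done.
So assume $\mu_k>2l\mu_j$; in particular $k\ge3$.
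If $j<2048\,l$, the first inequality in (\ref{eq:simple}) gives the result, so assume also that $j\ge2048\,l$.

Let $N$ be the number of eigenvalues that are at most $2l\mu_j$.
Then $j\le N<k$.
The choice of $j$ gives $\mu_j/j\le\mu_N/N$, and hence $N\le2lj$.

(b) \emph{Clustering.}
Let $F=(u_1,\ldots,u_j)$.
Since $u_1\equiv1$, the map $\hat F=F/|F|$ is smooth.
The measure $\varpi=|F|^2m$ has total mass $j$.
Put $\gamma(x,y)=|\hat F(x)\cdot\hat F(y)|$, and let $B(x,\cdot)$ denote open balls for the pseudometric $\arccos\gamma$.
By orthonormality,
\begin{equation}\label{eq:iso}
\int\gamma(x,y)^2\,d\varpi(y)=1,\qquad\mbox{and hence}\qquad\varpi(B(x,4r))\le4.
\end{equation}

Consider the tensor-valued function $\Psi=|F|\hat F^{\otimes l}$.
We have
$$|d\Psi|^2=|d|F||^2+l|F|^2|d\hat F|^2\le l|dF|^2.$$
Its coefficients $\Psi_i=\int\Psi u_i\,dm$ therefore satisfy $\sum_i|\Psi_i|^2=j$ and $\sum_i\mu_i|\Psi_i|^2\le lj\mu_j$.
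It follows that $\sum_{i\le N}|\Psi_i|^2\ge j/2$, and so
$$\iint\gamma^{2l}\,d\varpi\,d\varpi=\sum_{i,i'}(\Psi_i\cdot\Psi_{i'})^2\ge\sum_{i\le N}|\Psi_i|^4\ge\frac{j^2}{4N}\ge\frac j{8l}.$$
By (\ref{eq:iso}) and the choice of $l$, pairs at distance at least $r$ contribute at most $j/(16l)$ to the left side.
Thus $\int\varpi(B(x,r))\,d\varpi(x)\ge j/(16l)$.

Let $X=\{x:\varpi(B(x,r))\ge1/(32l)\}$.
The last inequality and (\ref{eq:iso}) give $\varpi(X)\ge j/(128l)$.
Take a maximal $4r$-separated set $x_1,\ldots,x_q$ in $X$.
The balls $B(x_i,4r)$ cover $X$, so $q\ge j/(512l)\ge4$.

(c) \emph{Test functions.}
Fix a smooth $\eta:[0,1]\to[0,1]$ that equals $1$ on $[\cos^2r,1]$ and $0$ on $[0,\cos^2(3r/2)]$.
The smooth functions $f_i=|F|\,\eta(\gamma(x_i,\cdot)^2)$ have disjoint supports.
They satisfy $\|f_i\|_2^2\ge1/(32l)$ and $|df_i|\le C|dF|$.
Hence $\sum_i\E(f_i)\le Cj\mu_j$, and at least $q/2$ of them have $\E(f_i)\le C\mu_j$.

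At most one of these has a support of measure greater than $1/2$, and the others satisfy $\Var f_i\ge\|f_i\|_2^2/2$.
This leaves $q'\ge q/4$ functions with $\E(f_i)/\Var f_i<\Lambda:=C\mu_j$.

Let $n=\lfloor k/q'\rfloor+2$, so that $nq'\ge k$ and $n-1\le Ck/j$.
For each remaining $i$, Lemma \ref{lem:one} provides an $n$-dimensional space of functions $v=\chi(f_i)-\chi(0)$ with
$$\E(v)\le h^2\Phi_n(\Lambda/h^2)\Var v\le h^2\Phi_n(\Lambda/h^2)\|v\|_2^2.$$
These functions are supported in the support of $f_i$.
The min-max principle on the direct sum of the $q'$ spaces, followed by Lemma \ref{lem:elem}, gives
$$\sqrt{\mu_k}\le h\sqrt{\Phi_n(\Lambda/h^2)}\le(n-1)\pi\frac\Lambda h\le C\,\frac kj\,\frac{\mu_j}h.$$
This proves the theorem. \qed

\section{Proof of Theorem \ref{thm:real}}\label{app:real}

We use flows that preserve a function $H$ and stir each of its level sets.
In the limit only functions of $H$ keep a finite energy, much as first integrals govern eigenvalues with a large drift \cite{BHN}.
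The areas of the level sets are then prescribed by corrugations of the type introduced by Nash \cite{nash}.
We write $\E_0$ and $P_0$ for the static energy and perimeter of $(M,g,m)$.

A \emph{shell} is a smooth embedding of $I\times\mathbb S^{d-1}$ in the interior of $M$, with coordinates $(c,y)$, where $I$ is an open interval containing $[c_0,c_1]$.
We require the spheres $\Sigma_c$ of constant $c$ to bound open balls $B_c$ that increase with $c$.
Let $H=c$ on $\Sigma_c$ for $c_0\le c\le c_1$, let $H=c_0$ on $B_{c_0}$, and let $H=c_1$ outside $B_{c_1}$.
On $[c_0,c_1]$ put
$$V=m(B_c),\quad Q=V(1-V),\quad p=P_0(B_c),\quad e=\frac d{dc}\int_{B_c}|dH|_g^2\,dm,\quad s=\log\frac V{1-V}.$$
Define $\beta_H(s(c))=Q^2/(eV')$, and $\beta_H=0$ off $s([c_0,c_1])$.

\subsection{Stirring}

\begin{lemma}\label{lem:stir}
For every shell there is a sequence of flows along which $\mu_{n+1}\to a_n(\beta_H)$ for every $n\ge1$, and
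$$\min_{[c_0,c_1]}\frac pV\le\liminf\hD\le\limsup\hN\le\min_{[c_0,c_1]}\frac pQ.$$
\end{lemma}

\begin{proof}
(a) \emph{The flows.}
Let $\mathcal F\subset L^2(m)$ be the space of functions of $H$, and $\Pi$ the orthogonal projection onto it.
Let $\Omega$ be the interior of $M$ with $\Sigma_{c_0}$ and $\Sigma_{c_1}$ removed.
Let $\mathcal G$ be the group generated by the time-$t$ maps of smooth divergence-free fields that have compact support in $\Omega$ and preserve $H$.
Let $\mathcal S$ be the closure, in the weak operator topology, of the operators $f\mapsto f\circ T^{-1}$, $T\in\mathcal G$.
It is closed under products, because multiplication is separately continuous.
We show that $\Pi\in\mathcal S$.

Call $U\subset\Omega$ a \emph{tube} if it has coordinates $(\varphi,x)\in\mathbb S^1\times\{x\in\R^{d-1}:|x|<1\}$ in which $H$ does not depend on $\varphi$.
After reparametrising each circle, the density of $m$ does not depend on $\varphi$ either.
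Let $\kappa(x)\ge0$ be a smooth radial function that is positive exactly on $|x|<1/2$ and has no critical point there except $0$.
The field $\kappa(x)\partial_\varphi$ generates maps in $\mathcal G$, and its time-$t$ map multiplies the $n$th Fourier coefficient in $\varphi$ by $e^{-int\kappa(x)}$.
By the Riemann--Lebesgue lemma, these operators converge weakly as $t\to\infty$.
The limit $\Pi_U\in\mathcal S$ is the orthogonal projection onto the functions that do not depend on $\varphi$ in the core $\{|x|<1/2\}$.

For orthogonal projections $\Pi_1$ and $\Pi_2$, von Neumann's theorem says that $(\Pi_1\Pi_2)^n$ converges strongly to the projection onto the intersection of their ranges.
Decreasing sequences of projections also converge strongly.
So $\mathcal S$ contains the projection onto the intersection of the ranges of any countable family of $\Pi_U$.

Choose countably many tubes so that, at each point of $\Omega$, the fields $\partial_\varphi$ of the cores containing that point span $\ker dH$.
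Between $\Sigma_{c_0}$ and $\Sigma_{c_1}$ one can use orbits of planar rotations of $y$, and elsewhere small round circles in charts.
The spheres $\Sigma_c$ and the two open regions on which $H$ is constant are connected, as $d\ge2$.
So the intersection of the ranges is $\mathcal F$, and $\Pi\in\mathcal S$.

The weak operator topology is metrisable on the unit ball.
Hence there are $T_i\in\mathcal G$ such that the operators $\mathcal P_if=f\circ T_i^{-1}$ converge weakly to $\Pi$.
Choose $t_0<t_1$ with $\nu([0,t_0])>0$ and $\nu([t_1,\tau])>0$.
Let $T_i^{(t)}$ be a smooth path in $\mathcal G$ that equals the identity for $t\le t_0$ and $T_i$ for $t\ge t_1$.
Write $\E_i$ and $P_i$ for the energy and perimeter of this flow.
Up to a factor independent of $i$, they bound the static energy and perimeter both before and after $T_i$ is applied.

(b) \emph{Limits.}
Suppose that $f_i\to f$ and $\mathcal P_if_i\to\tilde f$ in $L^2$ along a subsequence.
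Then $\mathcal P_if\to\tilde f$ in norm, so $\Pi f=\tilde f$ has the same norm as $f$.
Thus $f\in\mathcal F$.
Since $\mathcal G$ fixes $f$, we get $f_i\circ(T_i^{(t)})^{-1}\to f$ for every $t$.
Lower semicontinuity and Fatou's lemma give $\E_0(f)\le\liminf\E_i(f_i)$.
In the same way, $P_0(A)\le\liminf P_i(A_i)$ if $f_i=\mathbf 1_{A_i}$ and $f=\mathbf 1_A$, with $P_0$ understood in the $BV$ sense.

(c) \emph{Eigenvalues.}
The space $\mathcal F\cap W^{1,2}(M)$ consists of the functions $\chi(H)$ with $\chi\in W^{1,2}(c_0,c_1)$.
On this space $\E_i=\E_0$.
The calculation (\ref{eq:energy})--(\ref{eq:beta}), with $\zeta=\mathbf 1_{[c_0,c_1]}$ and $h=1$, shows that the min-max values of $\E_0$ on it are $0,a_1(\beta_H),a_2(\beta_H),\ldots$.
So $\mu_{n+1}\le a_n(\beta_H)$ for every $i$.

Consequently the first $n+1$ orthonormal eigenfunctions, and their images under $\mathcal P_i$, are bounded in $W^{1,2}$.
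Pass to a subsequence that realises $\liminf\mu_{n+1}$ and along which all of them converge in $L^2$.
By (b), the limits span an $(n+1)$-dimensional subspace of $\mathcal F\cap W^{1,2}(M)$ on which $\E_0(f)\le\|f\|_2^2\liminf\mu_{n+1}$.
Hence $a_n(\beta_H)\le\liminf\mu_{n+1}$.

(d) \emph{Cheeger constants.}
Each $B_c$ with $c_0\le c\le c_1$ is invariant, which gives the upper bound.
For the lower bound, take cuts $A_i$ with $m(A_i)\le1/2$ and $P_i(A_i)/m(A_i)\to\liminf\hD$ along a subsequence.
The static isoperimetric inequality $P_0(A_i)\ge c_M\,m(A_i)^{1-1/d}$ keeps $m(A_i)$ away from zero.
By compactness in $BV$, we may assume that $\mathbf 1_{A_i}$ and $\mathcal P_i\mathbf 1_{A_i}$ converge in $L^2$.
By (b), the limit of $\mathbf 1_{A_i}$ is some $\mathbf 1_A\in\mathcal F$ with $0<m(A)\le1/2$ and $P_0(A)\le m(A)\liminf\hD$.

In the shell, $\mathbf 1_A$ is a function of $c$ of bounded variation.
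It has at least one jump and at most finitely many, all in $[c_0,c_1]$.
Let $c$ be the last jump.
Then $P_0(A)\ge p(c)$.
Either $A$ or its complement lies in $B_c$ up to a null set, so $m(A)\le V(c)$.
This gives the lower bound.
\end{proof}

\subsection{Corrugation}

\begin{lemma}\label{lem:corr}
There is $c_*\in(0,1)$, depending only on $(M,g)$, with the following property.
Let $0<c_0<c_1<c_*$, let $J$ be smooth and positive on $[c_0,c_1]$, and let $\delta>0$.
Then there are a shell and a number $N>0$ such that
$$|V-c|+|V'-1|+|p/N-J|+|e/N^2-J^2|<\delta\quad\mbox{on }[c_0,c_1].$$
\end{lemma}

\begin{proof}
Use geodesic polar coordinates $(v,y)\in(0,c_*)\times\mathbb S^{d-1}$ about an interior point, where the radial coordinate $v$ is the measure of the geodesic ball.
Then $dm=\rho(v,y)\,dv\,dy$ with $\int\rho(v,y)\,dy=1$; here $dy$ is the uniform probability measure.
Extend $J$ smoothly to a neighbourhood of $[c_0,c_1]$.

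Let $\delta'>0$.
Take a smooth $\eta:\mathbb S^{d-1}\to[0,1]$ that vanishes near the poles $y_1=\pm1$ and equals $1$ outside a set of measure $\delta'$.
Take a smooth $1$-periodic $Z$ with $|Z'|\le1$, and with $|Z'|=1$ outside a fraction $\delta'$ of each period.
Define $\Sigma_c$ as the radial graph
$$v=c+\epsilon N\,\frac{J(c)\eta(y)}{|dy_1|_g(c,y)}\,Z(y_1/\epsilon).$$
For fixed $\eta$, $Z$ and $N$, as $\epsilon\to0$ we have $v=c+O(\epsilon)$ and $\partial v/\partial c=1+O(\epsilon)$.
So this is a shell for small $\epsilon$, with $V=c+O(\epsilon)$ and $dm=(\rho(c,y)+O(\epsilon))\,dc\,dy$.
Differentiating the formula for $v$ gives
$$\Big|\,|dc|_g/N-J(c)\eta(y)|Z'(y_1/\epsilon)|\,\Big|\le|dv|_g/N+O(\epsilon).$$

The functions $V'$, $p$ and $e$ are the integrals over $y$ of $1$, $|dc|_g$ and $|dc|_g^2$ against the density $\rho+O(\epsilon)$.
The law of $y_1$ is absolutely continuous, so for small $\epsilon$ we have $\eta(y)|Z'(y_1/\epsilon)|=1$ outside a set of measure $3\delta'$.
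This set does not depend on $c$, and $\rho$ and $|dv|_g$ are bounded near $[c_0,c_1]\times\mathbb S^{d-1}$.
The lemma follows by choosing $\delta'$ small, then $N$ large, and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Call a sequence $(a_n)_{n\ge1}$ \emph{attainable} if, along some sequence of flows, $\hN/\hD\to1$ and $\mu_{n+1}/(\hD)^2\to a_n$ for every $n$.
By a diagonal argument, termwise limits of attainable sequences are attainable.
Each $a_n(\beta)$ is translation invariant and homogeneous of degree $-1$ in $\beta$.
It is also continuous under bounded almost everywhere convergence with uniformly bounded supports, because $G_\beta$ then converges in Hilbert--Schmidt norm.

First let $\beta$ be smooth and positive on a compact interval, zero elsewhere, with maximum $1$.
Translate it so that $c\mapsto\log(c/(1-c))$ maps an interval $[c_0,c_1]$ with $c_1<c_*$ onto its support.
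Apply Lemma \ref{lem:corr} with
$$J(c)=c(1-c)\,\beta\Big(\log\frac c{1-c}\Big)^{-1/2}.$$
As $\delta\to0$ we have $N^2\beta_H\to\beta$ in the above sense, so $a_n(\beta_H)/N^2\to a_n(\beta)$.
Also
$$\min\frac p{NQ}\to1,\qquad\min\frac p{NV}\to\min\frac Jc\ge1-c_1.$$
Translating further to the left makes $c_1$ as small as we wish.
By Lemma \ref{lem:stir} and a diagonal argument, $(a_n(\beta))_n$ is attainable.

The indicator of a finite union of compact intervals is a limit of such functions $\beta$, so its sequence is attainable too.
Take $q$ intervals of lengths $L_1(b_1),\ldots,L_1(b_q)$, and let the distances between them tend to infinity.
The off-diagonal blocks of $G_\beta$ then tend to zero in norm.
By Lemma \ref{lem:1d}(i), the $i$th diagonal block has positive eigenvalues $1/\Phi_n(b_i)$, $n\ge1$.
Hence $(\alpha_{n+1})_n$ is attainable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~S. Ashbaugh and R.~D. Benguria. Optimal bounds for ratios of eigenvalues of one-dimensional Schr\"odinger operators with Dirichlet boundary conditions and positive potentials. \emph{Comm. Math. Phys.}, 124:403--415, 1989.

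\bibitem{BHN} H.~Berestycki, F.~Hamel, and N.~Nadirashvili. Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. \emph{Comm. Math. Phys.}, 253:451--480, 2005.

\bibitem{buser} P.~Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 15:213--230, 1982.

\bibitem{cheeger} J.~Cheeger. A lower bound for the smallest eigenvalue of the Laplacian. In \emph{Problems in Analysis}, pages 195--199. Princeton University Press, 1970.

\bibitem{F15} G.~Froyland. Dynamic isoperimetry and the geometry of Lagrangian coherent structures. \emph{Nonlinearity}, 28:3587--3622, 2015. arXiv:1411.7186.

\bibitem{FK} G.~Froyland and E.~Kwok. A dynamic Laplacian for identifying Lagrangian coherent structures on weighted Riemannian manifolds. \emph{J. Nonlinear Sci.}, 30, 2020. arXiv:1610.01128.

\bibitem{FR} G.~Froyland and C.~P. Rock. Higher Cheeger ratios of features in Laplace-Beltrami eigenfunctions. arXiv:2308.04850.

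\bibitem{hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{KK} D.~Karrasch and J.~Keller. A geometric heat-flow theory of Lagrangian coherent structures. \emph{J. Nonlinear Sci.}, 30, 2020. arXiv:1608.05598.

\bibitem{KS} D.~Karrasch and N.~Schilling. A Lagrangian perspective on nonautonomous advection-diffusion processes in the low-diffusivity limit. arXiv:2102.04777.

\bibitem{KLLOT} T.~C. Kwok, L.~C. Lau, Y.~T. Lee, S.~Oveis Gharan, and L.~Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. In \emph{Proc. 45th STOC}, 2013. arXiv:1301.5584.

\bibitem{LS} G.~F. Lawler and A.~D. Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Trans. Amer. Math. Soc.}, 309:557--580, 1988.

\bibitem{LOT} J.~R. Lee, S.~Oveis Gharan, and L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J. ACM}, 61(6), 2014. arXiv:1111.1055.

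\bibitem{Li} Y.~Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369.

\bibitem{Liu} S.~Liu. An optimal dimension-free upper bound for eigenvalue ratios. arXiv:1405.2213.

\bibitem{mazya} V.~Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.

\end{thebibliography}

\end{document}
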